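\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{subproperty}[theorem]{Subproperty}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SHIQ}{\mathcal{SHIQ}}
\newcommand{\ALCQI}{\mathcal{ALCQI}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sub}{\mathrm{Sub}}

\title{Counting over Concrete Domains:\\ Decidability and Complexity of Finite Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

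\begin{document}
\maketitle

\begin{abstract}
Description logics with inverse roles, number restrictions and comparisons between data values are used to reason about database schemas. Database states are finite, but the known decision procedures for these logics look for models that may be infinite. We prove that finite satisfiability for $\SHIQ$ with general TBoxes is decidable over every finitely bounded homogeneous Ramsey concrete domain. Over the ordered rationals the problem is EXPTIME-complete. This settles finite satisfiability for Lutz's logic $\Q$-$\SHIQ$, whether numbers are written in unary or in binary, and it also covers Allen's interval algebra. We then show that a single nominal makes the problem undecidable.
\end{abstract}

\noindent\textbf{Keywords:} finite satisfiability, description logic, concrete domain, number restriction, Ramsey structure, linear programming.

\section{Introduction}

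Description logics are a standard tool for checking conceptual schemas. Inverse roles let a relationship be read in both directions, and number restrictions express its cardinality constraints. A \emph{concrete domain} supplies attribute values, such as dates or salaries, and predicates for comparing them. In 2002 Lutz combined all three in the logic $\Q$-$\SHIQ$ and proved that satisfiability is EXPTIME-complete \cite{Lutz02a}. He also proposed concrete domains for reasoning about entity relationship diagrams with dependencies between attributes \cite{Lutz02b}.

For this application the relevant question is whether a schema has a \emph{finite} model. Without attribute values, that question is well understood: finite satisfiability for $\ALCQI$ is EXPTIME-complete \cite{LST05}. With attribute values it has, to our knowledge, remained open since $\Q$-$\SHIQ$ was introduced. We answer it here, for the rationals and for a large class of other domains.

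\subsection{Informal Statement of the Problem}

Suppose that every employee has a deputy, that nobody is the deputy of two employees, and that a deputy earns at least as much as the person they stand in for. Can some deputy earn strictly more? In an infinite company, yes. In a finite company the first two conditions make ``deputy'' a permutation. Salaries are then constant along each of its cycles, and the answer is no. If either the cardinality constraint or the salary rule is dropped, the answer becomes yes again.

The problem is to decide all questions of this kind. The usual method for finite models introduces an unknown for each possible neighbourhood of an element, and writes linear equations saying that the neighbourhoods fit together. Once neighbourhoods contain data values there are infinitely many unknowns and equations. Recording only the order type of the values loses the argument above, which compares salaries around cycles of unbounded length.

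\subsection{Contributions}

We define a logic $\SHIQ(\D)$ over a concrete domain $\D$ and establish the following.
\begin{itemize}
\item Finite satisfiability is decidable, in coNEXPTIME, whenever $\D$ is a finitely bounded homogeneous Ramsey structure (Theorem~\ref{th:main}). Constraints may compare several successors of an element, and number restrictions may count the successors that satisfy a constraint.
\item For $\D=(\Q,<)$ the problem is EXPTIME-complete (Theorem~\ref{th:q}). For $\Q$-$\SHIQ$ this holds even when numbers are written in binary (Corollary~\ref{cor:lutz}).
\item With one nominal the problem is undecidable over each of these domains (Theorem~\ref{th:nom}).
\end{itemize}
Our method keeps the infinite linear system. When the system excludes a finite model, the Ramsey property lets us choose the reason so symmetrically that it has a finite description.

\subsection{Paper Outline}

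Sections~\ref{sec:prelim} and~\ref{sec:logic} give the background and define the logic. Section~\ref{sec:decid} proves decidability, and Section~\ref{sec:q} determines the complexity over the rationals. Section~\ref{sec:ext} treats binary numbers and nominals. Applications follow in Section~\ref{sec:app}, related work in Section~\ref{sec:related}, and open questions in Section~\ref{sec:summary}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ramsey domains}

A relational structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if the finite structures that embed in it are those omitting some finite list of finite induced substructures. It is \emph{Ramsey} if for all finite substructures $A,B$ there is a finite substructure $C$ such that, for every 2-colouring of the copies of $A$ in $C$, some copy of $B$ in $C$ contains copies of $A$ of only one colour.

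\begin{definition}
A \emph{Ramsey domain} is a countably infinite, homogeneous, finitely bounded Ramsey structure $\D$, with universe $D$, whose signature is finite and contains a strict linear order $<$.
\end{definition}

Examples are $(\Q,<)$, the ordered random graph, and the generic partial order with a linear extension; see \cite{KPT05}. We shall allow all quantifier-free formulas as predicates. Our results therefore also cover the reducts of these structures, such as an infinite set with equality alone.

Give $\Aut(\D)$ the topology of pointwise convergence. We use the Ramsey property only through the following theorem of Kechris, Pestov and Todorcevic \cite{KPT05}, with constants added by Bodirsky, Pinsker and Tsankov \cite{BPT13}.

\begin{theorem}[\cite{KPT05,BPT13}]
\label{th:kpt}
Let $\D$ be a Ramsey domain and let $H\le\Aut(\D)$ be the pointwise stabiliser of a finite set. Every continuous action of $H$ on a non-empty compact Hausdorff space has a fixed point.
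\end{theorem}

\subsection{Orbits}

The domain $\D$ is fixed. An input may name a finite tuple $\bar c$ of elements of $D$, which is specified by its quantifier-free type. Throughout, $\Gamma$ is the stabiliser of $\bar c$ in $\Aut(\D)$, and ``invariant'' and ``equivariant'' refer to $\Gamma$ unless another group is named.

By homogeneity, two tuples lie in the same $\Gamma$-orbit exactly when they have the same quantifier-free type over $\bar c$. By finite boundedness, the types of $m$-tuples can be listed in time $2^{\mathrm{poly}(m+|\bar c|)}$.

We work with invariant subsets of $L\times D^{\le k}$, where $L$ is a finite set of \emph{labels} on which $\Gamma$ acts trivially. An element $u$ of such a set consists of a label and at most $k$ \emph{values}. We write $\Gamma_u$ for the subgroup of $\Gamma$ fixing all values of $u$.

\subsection{Linear systems}

A \emph{system} is a triple $(V,E,a)$. Here $V$ (the \emph{variables}) and $E$ (the \emph{equations}) are sets of the kind just described. Each $v\in V$ has a \emph{column} $a(v)$, which is a finite integer combination of elements of $E$ that use only values of $v$. The map $a$ is equivariant.

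A \emph{solution} is a function $x\colon V\to\Q_{\ge0}$ of finite support with $\sum_v x(v)a(v)=0$. A variable is \emph{live} if it is positive in some solution, and \emph{dead} otherwise. For a function $y$ on $E$ and a finite combination $b=\sum_e b_e e$, put $y\cdot b=\sum_e b_e\,y(e)$.

We also need Farkas' lemma: if $b\in\Q^m$ is not a non-negative rational combination of $a_1,\dots,a_n\in\Q^m$, then some $y\in\Q^m$ has $y\cdot a_i\ge0$ for all $i$ and $y\cdot b<0$.

\section{Definition of the Logic}
\label{sec:logic}

Fix supplies of concept names $A$, role names $r$ and features $f$. A \emph{role} is a role name $r$ or its inverse $r^-$, and $(r^-)^-=r$. An interpretation $\I$ has a non-empty domain. It interprets concept names as sets, role names as binary relations, $r^-$ as the converse of $r$, and features as partial functions into $D$.

A \emph{$k$-constraint} is a quantifier-free formula over $\D$ whose terms are constants from $\bar c$ and expressions $f^{(i)}$ with $0\le i\le k$. It \emph{holds} of elements $e_0,\dots,e_k$ if $f^\I(e_i)$ is defined for every term $f^{(i)}$ in it, and these values make it true. Concepts are given by
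\[
C ::= A \mid \neg C \mid C\sqcap C \mid (\ge n\,R[\varphi].C) \mid \langle R_1,\dots,R_k\rangle\psi ,
\]
where $n\ge1$, $k\ge0$, $\varphi$ is a 1-constraint and $\psi$ is a $k$-constraint. Concepts of the last two forms are called \emph{restrictions}. An element $e$ satisfies
\begin{itemize}
\item the \emph{number restriction} $(\ge n\,R[\varphi].C)$ if it has at least $n$ $R$-successors $e'$ in $C^\I$ such that $\varphi$ holds of $e,e'$;
\item $\langle R_1,\dots,R_k\rangle\psi$ if it has $R_i$-successors $e_i$, not necessarily distinct, such that $\psi$ holds of $e,e_1,\dots,e_k$.
\end{itemize}
We omit $[\varphi]$ when $\varphi$ is the formula ``true'', write $\exists R.C$ for $(\ge1\,R.C)$, and use $\top$, $\sqcup$ and $(\le n\,R.C)$ as usual. The customary concrete domain restrictions $\exists p_1,\dots,p_k.P$, with paths $p_i$ of the form $f$ or $Rf$, are instances of the last constructor. Their universal versions are negations of such instances.

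A \emph{TBox} $\T$ is a finite set of concept inclusions $C\sqsubseteq C'$, role inclusions $R\sqsubseteq S$, and statements that a role is transitive. Let $\sqsubseteq^*$ be the least preorder on roles that contains the role inclusions and is closed under inverting both sides. Call $S$ \emph{transitive} if $S$ or $S^-$ is declared so. Call $R$ \emph{simple} if no transitive $S$ has $S\sqsubseteq^*R$. As usual, a role that is not simple may occur in concepts only in the form $\exists R.C$. This completes the definition of $\SHIQ(\D)$.

The \emph{finite satisfiability problem} asks, given $\T$ and a concept $C_0$, whether $\T$ has a finite model in which $C_0$ is non-empty. Numbers are written in unary, except in Section~\ref{sec:binary} and Corollary~\ref{cor:lutz}. The example in the introduction is
\[
\top\sqsubseteq(\le1\,r^-.\top)\sqcap\langle r\rangle(f^{(0)}\le f^{(1)}),
\qquad C_0=\langle r\rangle(f^{(0)}<f^{(1)}).
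\]

\section{Decidability of Finite Satisfiability}
\label{sec:decid}

\begin{theorem}
\label{th:main}
For every Ramsey domain $\D$, finite satisfiability for $\SHIQ(\D)$ is decidable and belongs to coNEXPTIME.
\end{theorem}

A lower bound is inherited from the fragment $\ALCQI$ \cite{LST05}.

\begin{proposition}
\label{pr:lower}
Finite satisfiability for $\SHIQ(\D)$ is EXPTIME-hard.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Three procedures turn the input into a system:
\[
(\T,C_0)\xrightarrow{\ \texttt{flatten}\ }(\T',C_0)
\xrightarrow{\ \texttt{tile}\ }\text{tiles}
\xrightarrow{\ \texttt{linearise}\ }(V,E,a).
\]
We describe the procedures first and then the test applied to the system. Correctness is proved afterwards, in Subproperties~\ref{sp:flatten}--\ref{sp:lin} and Proposition~\ref{pr:cert}.

\medskip\noindent\emph{The procedure \texttt{flatten}.}
This is the standard elimination of transitivity \cite{Tobies01}. Delete the transitivity statements. For every transitive $S$, and every $C$ such that some concept $\exists R.C$ occurs in the input, add $\exists S.\exists S.C\sqsubseteq\exists S.C$. Call the result $\T'$.

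\medskip\noindent\emph{The procedure \texttt{tile}.}
Let $\Sub$ be the set of subconcepts of $\T'$ and $C_0$. From now on we consider only the role names and features of the input.

A \emph{state} is a pair $s=(t,\nu)$, where $\nu$ is a partial map from features to $D$ and $t\subseteq\Sub$. We require $t$ to respect $\neg$, $\sqcap$ and the concept inclusions of $\T'$. A \emph{link} from $s$ is a triple $\ell=(s,\lambda,s')$, where $s'$ is a state and $\lambda$ is a non-empty set of roles closed upwards under $\sqsubseteq^*$. Its \emph{reverse} is $\bar\ell=(s',\{R^-:R\in\lambda\},s)$.

The link $((t,\nu),\lambda,(t',\nu'))$ \emph{matches} $(\ge n\,R[\varphi].C)$ if $R\in\lambda$, $C\in t'$, and $\varphi$ holds of $\nu,\nu'$. A \emph{star} at $s=(t,\nu)$ is a finite multiset of links from $s$. It satisfies a number restriction with bound $n$ if at least $n$ of its members match. It satisfies $\langle R_1,\dots,R_k\rangle\psi$ if it has members $(s,\lambda_i,(t_i,\nu_i))$, repetitions allowed, such that $R_i\in\lambda_i$ and $\psi$ holds of $\nu,\nu_1,\dots,\nu_k$. The star is \emph{coherent} if the restrictions in $\Sub$ that it satisfies are exactly those in $t$.

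Let $N$ be one plus the sum of the parameters $n$ and $k$ of all restrictions in $\Sub$. A \emph{tile} is a tuple $\tau=(s,B,O,p)$ such that
\begin{itemize}
\item $B$ and $O$ are lists of links from $s$, with $|B|+|O|\le N$;
\item the \emph{port} $p$ is a link from $s$, or the symbol $\bot$; and
\item for every $m\ge0$, the star consisting of $B$, $O$ and $m$ copies of $p$ is coherent (for $p=\bot$, no copies are added).
\end{itemize}
It suffices to test the last condition for $m\le N$. Informally, $B$ lists the edges needed by both of their ends, and $O$ lists those needed by this end only. The port accepts any number of edges needed only by the other end. A tile is \emph{initial} if its state contains $C_0$.

Write $B_\tau(\ell)$ and $O_\tau(\ell)$ for the multiplicities of $\ell$ in the two lists. A function $w$ of finite support from tiles to $\Q_{\ge0}$ is \emph{admissible} if
\begin{enumerate}
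\item[(B)] $\sum_\tau w(\tau)B_\tau(\ell)=\sum_\tau w(\tau)B_\tau(\bar\ell)$ for every link $\ell$; and
\item[(O)] whenever $w(\tau)>0$ and $O_\tau(\ell)>0$, some tile of positive weight has port $\bar\ell$.
\end{enumerate}

\medskip\noindent\emph{The procedure \texttt{linearise}.}
Condition (O) is not linear, since one port can serve arbitrarily many edges. We make it linear by allowing a supply of ports to be doubled. Each doubling raises a level in $(D,<)$, so a supply cannot create itself.

For every link $\ell$ and every $z\in D$, the set $E$ contains equations $b_\ell$, $d_\ell$ and $e_{\ell,z}$. The variables and their columns are as follows.
\[
\begin{array}{ll}
\mathsf{tile}(\tau,z),\ \ \tau=(s,B,O,p): &
 \sum_{\ell\in B}(b_\ell-b_{\bar\ell})-\sum_{\ell\in O}d_\ell+e_{\bar p,z}\\[2pt]
\mathsf{double}(\ell,z,z'),\ \ z<z': & 2e_{\ell,z'}-e_{\ell,z}\\[2pt]
\mathsf{serve}(\ell,z): & d_\ell-e_{\ell,z}\\[2pt]
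\mathsf{waste}(\ell): & -d_\ell
\end{array}
\]
The term $e_{\bar p,z}$ is omitted when $p=\bot$. This system has exponentially many labels, and each variable and equation has polynomially many values. Membership in $V$, and the columns, can be computed in exponential time from labels and quantifier-free types.

By Subproperties~\ref{sp:flatten}--\ref{sp:lin}, the input is finitely satisfiable if and only if some variable $\mathsf{tile}(\tau,z)$ with $\tau$ initial is live.

\medskip\noindent\emph{The test.}
A \emph{certificate} for a system consists of an invariant set $U\subseteq V$ and an invariant total preorder $\preceq$ on $V$ such that
\begin{enumerate}
\item[(C1)] $u\prec v$ whenever $u\in U$ and $v\notin U$; and
\item[(C2)] for every $u\in U$ there is a $\Gamma_u$-invariant $y\colon E\to\R$ with $y\cdot a(u)>0$ and $y\cdot a(v)\ge0$ for all $v\succeq u$.
\end{enumerate}
The following proposition is proved at the end of this section.

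\begin{proposition}
\label{pr:cert}
In every certificate, all variables in $U$ are dead. Every system has a certificate in which $U$ is the set of all dead variables.
\end{proposition}

To verify that the input has no finite model, guess $U$ as a set of orbits of $V$, and $\preceq$ as a set of orbits of $V^2$. Check that $U$ contains all variables of initial tiles. Check (C1) and the axioms of a total preorder on the orbits of $V^2$ and $V^3$. All these sets have exponentially many orbits.

Condition (C2) need only be checked for one $u$ in each orbit. A $\Gamma_u$-invariant $y$ is given by one real number for each $\Gamma_u$-orbit of $E$. Both $y\cdot a(v)$ and the truth of $v\succeq u$ depend only on the $\Gamma_u$-orbit of $v$. These orbits are labels together with types over $\bar c$ and the values of $u$. After scaling $y\cdot a(u)>0$ to $y\cdot a(u)\ge1$, condition (C2) is thus a linear program of exponential size, which is solved in exponential time. Hence finite unsatisfiability is in NEXPTIME.
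\end{proof}

\begin{example}
The preorder in a certificate cannot be dispensed with. Take $\D=(\Q,<)$ and equations $e_z$ for $z\in\Q$. For all $z<z'$ take two variables, with columns $2e_{z'}-e_z$ and $e_{z'}-2e_z$. All variables are dead, because the largest value used by a non-zero solution could not cancel. Yet a $\Gamma_u$-invariant $y$ that is non-negative on every column must vanish on each open interval between the values of $u$, and then everywhere. A certificate is obtained by putting variables with larger $z'$ earlier, and taking for $y$ the indicator of $e_{z'}$.
\end{example}

We turn to the correctness of the three procedures.

\begin{subproperty}[Correctness of \texttt{flatten}]
\label{sp:flatten}
The concept $C_0$ is finitely satisfiable with respect to $\T$ if and only if it is so with respect to $\T'$.
\end{subproperty}

\begin{proof}
Every model of $\T$ is a model of $\T'$. Given a model $\I$ of $\T'$, let $\J$ agree with $\I$ except that
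\[
R^\J=R^\I\cup\bigcup\{(S^\I)^+ : S\text{ transitive},\ S\sqsubseteq^*R\}.
\]
Then $\J$ satisfies the role inclusions and transitivity statements, and simple roles are unchanged. We claim that $C^\J=C^\I$ for every subconcept $C$ of the input. The only inductive case needing an argument is $\exists R.C$, where $e$ reaches $C^\I$ by a non-empty $S^\I$-path for some transitive $S\sqsubseteq^*R$. By the added inclusions and induction on the length of the path, $e\in(\exists S.C)^\I\subseteq(\exists R.C)^\I$.
\end{proof}

\begin{subproperty}[Correctness of \texttt{tile}]
\label{sp:tile}
The concept $C_0$ is finitely satisfiable with respect to $\T'$ if and only if some admissible function is positive on an initial tile.
\end{subproperty}

\begin{proof}
($\Rightarrow$) Take a finite model. We may assume that no role has a loop. Indeed, replace each element $e$ by $(e,0)$ and $(e,1)$, and each edge $(e,e')$ by the edges $((e,i),(e',1-i))$. The projection is bijective on $R$-successors, so it preserves all concepts.

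Every element $e$ has a state $s(e)$, and every neighbour $e'$ of $e$ determines a link $\ell(e,e')$. These links form a coherent star. Choose a set $K(e)$ of neighbours as follows. For each restriction true at $e$, include $n$, respectively at most $k$, witnesses. For each number restriction false at $e$, include all matching neighbours, of which there are fewer than $n$. Then $|K(e)|\le N$. Let $B_e$ list the links to those $e'\in K(e)$ with $e\in K(e')$, and let $O_e$ list the links to the remaining members of $K(e)$.

Let $p$ be $\bot$ or the link to a neighbour outside $K(e)$. Then $(s(e),B_e,O_e,p)$ is a tile. True restrictions keep their witnesses. A false number restriction is not matched by $p$, so it stays false. Any other false restriction stays false because every link used already occurs at $e$.

For each $e$, divide a unit of weight equally among these choices of $p$, and let $w$ be the sum over all $e$. The two sides of (B) count the pairs $(e,e')$ with $e'\in K(e)$ and $e\in K(e')$ whose link is $\ell$, respectively $\bar\ell$. Swapping $e$ and $e'$ shows that they are equal. If $\ell(e,e')$ occurs in $O_e$, then $e\notin K(e')$, so $\ell(e',e)$ is the port of a tile of $e'$. This gives (O). An element of $C_0$ gives an initial tile.

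($\Leftarrow$) Scale $w$ so that its values are even integers. Take $w(\tau)$ nodes for each tile $\tau$. Give each node one half-edge for every entry of its lists $B$ and $O$, labelled by that link. By (B), the $B$-half-edges labelled $\ell$ can be paired with those labelled $\bar\ell$; if $\ell=\bar\ell$, their number is even. By (O), each $O$-half-edge labelled $\ell$ can be joined to a new half-edge, labelled $\bar\ell$, at a node with port $\bar\ell$. We obtain a finite multigraph in which the labels at each node form a coherent star.

To remove loops and parallel edges we pass to a cover. Let $F$ be the set of edges, oriented arbitrarily. The elements of the model are the pairs $(q,g)$, where $q$ is a node and $g\in(\Z/3\Z)^F$. Suppose that the edge $\epsilon$ goes from $q$ to $q'$ and has label $(s,\lambda,s')$ at its tail. Relate $(q,g)$ to $(q',g+1_\epsilon)$ by exactly the roles in $\lambda$, where $1_\epsilon$ is the unit vector of $\epsilon$. Different half-edges at $q$ lead from $(q,g)$ to different second components $g\pm1_\epsilon$, none equal to $g$. So the roles are well defined, and the neighbours of $(q,g)$ correspond bijectively to the half-edges at $q$.

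Interpret concept names and features at $(q,g)$ according to the state $(t,\nu)$ of $q$. By coherence and induction on $C\in\Sub$, the element $(q,g)$ satisfies $C$ if and only if $C\in t$. The role inclusions hold because the sets $\lambda$ are closed under $\sqsubseteq^*$. This is the required model.
\end{proof}

\begin{subproperty}[Correctness of \texttt{linearise}]
\label{sp:lin}
Some admissible function is positive on a tile $\tau$ if and only if $\mathsf{tile}(\tau,z)$ is live for some $z$.
\end{subproperty}

\begin{proof}
($\Rightarrow$) Let $w$ be admissible. For a link $\ell$, let $\alpha_\ell$ be the total weight of the tiles with port $\bar\ell$, and let $\delta_\ell=\sum_\tau w(\tau)O_\tau(\ell)$. Only finitely many of these numbers are non-zero. By (O) there is an $m$ with $2^m\alpha_\ell\ge\delta_\ell$ for all $\ell$. Choose $z_0<\dots<z_m$ in $D$, and assign
\[
\begin{array}{ll}
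\mathsf{tile}(\tau,z_0)\mapsto w(\tau), &
\mathsf{double}(\ell,z_i,z_{i+1})\mapsto2^i\alpha_\ell\quad(0\le i<m),\\[2pt]
\mathsf{serve}(\ell,z_m)\mapsto2^m\alpha_\ell, &
\mathsf{waste}(\ell)\mapsto2^m\alpha_\ell-\delta_\ell .
\end{array}
\]
All other variables get $0$. The equations $b_\ell$ hold by (B), and the others hold by substitution.

($\Leftarrow$) Given a solution $x$, put $w(\tau)=\sum_z x(\mathsf{tile}(\tau,z))$. The equations $b_\ell$ give (B). Suppose that $w(\tau)>0$ and $O_\tau(\ell)>0$. By the equation $d_\ell$, some variable $\mathsf{serve}(\ell,z)$ is positive. So there is a least $z$ such that $e_{\ell,z}$ has a negative coefficient in the column of a positive variable. It must have a positive coefficient in another such column. That column cannot belong to $\mathsf{double}(\ell,z',z)$, since $z'<z$. It therefore belongs to a tile with port $\bar\ell$, which proves (O).
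\end{proof}

Only Proposition~\ref{pr:cert} is outstanding. We need a lemma on invariant extensions. It is a dual form of Evans' criterion for membership in submodules of permutation modules \cite{Evans}, and the idea of passing to a compact group is his.

\begin{lemma}
\label{lm:extend}
Let $u\in V$ and $H=\Gamma_u$. Let $S\subseteq V$ and $\zeta\colon S\to\R$ be $H$-invariant. Suppose that $\sum_i c_i\zeta(v_i)=0$ whenever $v_i\in S$, $c_i\in\Z$ and $\sum_i c_ia(v_i)=0$. Then there is an $H$-invariant $y\colon E\to\R$ with $y\cdot a(v)=\zeta(v)$ for all $v\in S$.
\end{lemma}

\begin{proof}
By the hypothesis, $a(v)\mapsto\zeta(v)$ extends to a $\Q$-linear map. So some $y_0\colon E\to\R$, not necessarily invariant, has $y_0\cdot a(v)=\zeta(v)$ on $S$.

Let $\pi$ send a finite combination of equations to the vector of its coefficient sums over the $H$-orbits of $E$. An invariant $y$ as required exists if $\pi(a(v))\mapsto\zeta(v)$ extends to a $\Q$-linear map. Suppose that it does not. Then there are $v_i\in S$ and integers $c_i$ such that $b=\sum_i c_ia(v_i)$ has $\pi(b)=0$, while $\beta=\sum_i c_i\zeta(v_i)\ne0$. Since $\zeta$ is invariant, $y_0\cdot(hb)=\beta$ for all $h\in H$.

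The coefficients of $b$ are integers, so we may define
\[
X=\{\chi\in(\R/\Z)^E : \chi\cdot(hb)=\tfrac12\text{ in }\R/\Z\text{ for all }h\in H\}.
\]
This set is compact and $H$-invariant, and it contains $y_0/(2\beta)$ modulo $1$. The action of $H$ is continuous because each element of $E$ has an open stabiliser. By Theorem~\ref{th:kpt}, some $\chi\in X$ is constant on $H$-orbits. Then $\pi(b)=0$ gives $\chi\cdot b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cert}]
Consider a certificate and a solution $x$ whose support meets $U$. Let $u$ be $\preceq$-least in the support. By (C1), $u\in U$. With $y$ as in (C2),
\[
0=\sum_v x(v)\,(y\cdot a(v))\ \ge\ x(u)\,(y\cdot a(u))>0,
\]
which is impossible. This proves the first statement.

For the second, let $U$ be the set of dead variables, which is invariant. We first claim that for every finite $W\subseteq V$ there is a $y$ such that $\theta(v)=y\cdot a(v)$ is positive on $W\cap U$ and zero on $W\setminus U$. Enlarge $W$ by adding, for each of its live variables, the support of a solution in which that variable is positive. Every live variable of the enlarged set then has such a solution inside $W$. If $u\in W$ is dead, then $-a(u)$ is not a non-negative combination of the columns of $W$. Farkas' lemma gives a $y_u$ that is non-negative on these columns and positive on $a(u)$. Let $y$ be the sum of the $y_u$. Each solution $x$ supported in $W$ has $\sum_v x(v)\theta(v)=0$, with all terms non-negative. Hence $\theta$ vanishes on the live variables of $W$, proving the claim.

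Now let $K$ be the set of pairs $(\preceq,\zeta)$ in the compact space $\{0,1\}^{V\times V}\times[0,1]^{U\times V}$ such that
\begin{enumerate}
\item[(i)] $\preceq$ is a total preorder satisfying (C1);
\item[(ii)] $\zeta(u,u)=1$ for all $u\in U$; and
\item[(iii)] if $u\in U$, $v_1,\dots,v_m\succeq u$, $c_i\in\Z$ and $\sum_i c_ia(v_i)=0$, then $\sum_i c_i\zeta(u,v_i)=0$.
\end{enumerate}
Every instance of these conditions is closed and mentions finitely many variables. Given finitely many instances, let $W$ contain the variables they mention, and take $\theta$ from the claim. On $W$ put
\[
v\preceq v'\iff\theta(v)\ge\theta(v'),\qquad
\zeta(u,v)=\min\{1,\theta(v)/\theta(u)\}.
\]
The instances of (i) and (ii) hold. For $v\succeq u$ we have $\zeta(u,v)=(y\cdot a(v))/\theta(u)$, so those of (iii) hold too. By compactness, $K$ is non-empty.

The group $\Gamma$ acts continuously on $K$. By Theorem~\ref{th:kpt} it fixes some $(\preceq,\zeta)\in K$. For $u\in U$, apply Lemma~\ref{lm:extend} to $S=\{v:v\succeq u\}$ and the function $\zeta(u,\cdot)$. The resulting $y$ has $y\cdot a(u)=1$ and $y\cdot a(v)=\zeta(u,v)\ge0$ on $S$. This is (C2).
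\end{proof}

\section{Complexity over the Rationals}
\label{sec:q}

In this section $\D=(\Q,<)$.

\begin{theorem}
\label{th:q}
Finite satisfiability for $\SHIQ(\Q,<)$ is EXPTIME-complete.
\end{theorem}

The only step of Section~\ref{sec:decid} that needs nondeterminism is the choice of a certificate. Over the rationals, all invariant orders embed in one lexicographic order, and this lets us compute a certificate by iteration.

Let $(V,E,a)$ be a system whose variables have at most $k$ values. Let $n$ bound the number of orbits of $V$ under the stabiliser of $\bar c$ and any $k$ further rationals. Let $T$ be the set of sequences
\[
(i_0,z_1,i_1,\dots,z_j,i_j),\qquad 0\le j\le k,\quad i_h\in\{1,\dots,2n\},\quad z_h\in\Q.
\]
Order $T$ lexicographically, with proper prefixes first. The entry $z_h$ is compared in increasing order if $i_{h-1}$ is even, and in decreasing order otherwise. This order is invariant. Let $T_v$ be the finite set of sequences whose entries $z_h$ are all values of $v$.

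\begin{proposition}
\label{pr:lex}
For every invariant total preorder $\preceq$ on $V$ there is an equivariant map $\rho\colon V\to T$ with $\rho(v)\in T_v$ such that $u\prec v$ implies $\rho(u)<\rho(v)$.
\end{proposition}

We prove the theorem before the proposition.

\begin{proof}[Proof of Theorem~\ref{th:q}]
Hardness is Proposition~\ref{pr:lower}. For the upper bound we compute the dead variables of the system of Section~\ref{sec:decid}. For that system, $n$ and $|T_v|$ are at most exponential in the input size.

A \emph{ranking} is an equivariant map $\rho$ on $V$ with $\rho(v)\in T_v\cup\{\infty\}$, where $\infty$ lies above $T$. It is specified by its value on one variable from each orbit. Under the pointwise order there is a least ranking, and every chain of rankings has at most exponential length.

Define $\Phi(\rho)(u)$ to be the least $t\in T_u$ for which some $\Gamma_u$-invariant $y$ satisfies
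\[
y\cdot a(u)>0\quad\text{and}\quad y\cdot a(v)\ge0\ \text{ whenever }\rho(v)\ge t.
\]
If there is no such $t$, put $\Phi(\rho)(u)=\infty$. Then $\Phi(\rho)$ is a ranking. The operator $\Phi$ is monotone, since raising $\rho$ only adds requirements on $y$. The set $\{v:\rho(v)\ge t\}$ is $\Gamma_u$-invariant, so each pair $u,t$ gives a linear program of exponential size, as before. We can therefore compute the least fixed point $\rho^*$ of $\Phi$ in exponential time, by iterating from the least ranking.

We claim that $u$ is dead if and only if $\rho^*(u)\ne\infty$. The preorder induced by $\rho^*$, together with $\{u:\rho^*(u)\ne\infty\}$, is a certificate. So all variables of that set are dead. Conversely, take a certificate $(U,\preceq)$ in which $U$ is the set of all dead variables. Take $\rho$ from Proposition~\ref{pr:lex}, and reset it to $\infty$ outside $U$. If $u\in U$ and $\rho(v)\ge\rho(u)$, then $v\succeq u$. Hence (C2) gives $\Phi(\rho)\le\rho$. It follows that $\rho^*\le\rho$, so $\rho^*\ne\infty$ on $U$.
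\end{proof}

Proposition~\ref{pr:lex} rests on the next lemma. For one orbit and no constants, its content goes back to the lexicographic Ramsey theorem of Fishburn and Graham \cite{FG93}; see also the domination lemma of \cite{BKL19}.

\begin{lemma}
\label{lm:key}
Let $H\le\Aut(\Q,<)$ be the pointwise stabiliser of a finite set $S$. Let $X$ be an $H$-invariant set of labelled tuples with finitely many orbits, and let $\sqsubset$ be an $H$-invariant linear order on $X$. Then $X$ splits canonically into convex $H$-invariant blocks. Each block is either a singleton, or has a canonical sign $\varepsilon\in\{+1,-1\}$ and $H$-equivariant map $\kappa$ such that $\kappa(x)$ is a value of $x$ outside $S$, and
\[
\varepsilon\kappa(x)<\varepsilon\kappa(x')\implies x\sqsubset x'.
\]
\end{lemma}

\begin{proof}
\emph{One orbit.} An orbit with no values outside $S$ is a singleton. For any other orbit $P$, list the distinct values outside $S$ in increasing order. This identifies $P$ with the rational points of an open convex polyhedron in $\R^d$, where $d\ge1$. Each coordinate ranges over a whole interval of $\Q\setminus S$. Call $(p,\varepsilon)$ \emph{dominant} if $\varepsilon x_p<\varepsilon x'_p$ implies $x\sqsubset x'$ on $P$. At most one pair is dominant: given two, a small move can be made on which they disagree.

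We show that a dominant pair exists. A step from $x$ to $x'$ is \emph{short} if both lie in an open box contained in the polyhedron. For a short step, the orbit of $(x,x')$ depends only on the signs of the differences $x'_i-x_i$. So these signs determine whether the step increases $x$ in the order $\sqsubset$. Say that coordinate $i$ moves \emph{forward} if it moves in the direction that increases $x$ when $i$ alone is moved.

For $i\ne j$, write $i\triangleright j$ if a short step moving just $i$ forward and $j$ backward is increasing. This relation is a tournament. It has no directed triangle, since three steps of equal size around such a triangle would return to their starting point. Hence some $p$ has $p\triangleright j$ for all $j\ne p$.

Every short step that moves $p$ forward is increasing. Indeed, divide the displacement of $p$ into $d$ equal parts, and move the other coordinates one at a time, each together with one part. Finally, let $x,x'\in P$ be arbitrary, with $p$ moving forward from $x$ to $x'$. The segment between them divides into short steps, all moving $p$ forward. Thus $p$, with its forward sign, is dominant. Put $\kappa(x)=x_p$, and let $I_P$ be the interval over which $\kappa$ ranges.

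\emph{Several orbits.} Two distinct orbits \emph{interleave} if an element of one lies between two elements of the other. If they do not, one lies entirely below the other. Let the blocks be the unions of the connected components of the interleaving relation. An orbit outside a block lies on the same side of any two interleaving orbits of that block. So blocks are convex.

Suppose that an element of $P'$ lies between two elements of $P$. By invariance every $x'\in P'$ does. Assume that $P$ has sign $+1$, the other case being symmetric. Put
\[
c(x')=\sup\{\kappa(x):x\in P,\ x\sqsubset x'\}.
\]
This real number lies between two points of $I_P$, so it is not in $S$. By dominance, for $x\in P$,
\begin{equation}
\label{eq:cut}
\kappa(x)<c(x')\implies x\sqsubset x',\qquad
\kappa(x)>c(x')\implies x'\sqsubset x.
\end{equation}
Elements of $H$ extend to $\R$, and $c$ is $H$-equivariant. So $c(x')$ is fixed by every element of $H$ that fixes $x'$. It must therefore be a value of $x'$ outside $S$, and by equivariance it is always the same coordinate. In particular, singleton orbits form blocks of their own.

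If $c(x')<c(x'')$, choose $x\in P$ with $\kappa(x)$ strictly between these numbers. Then $x'\sqsubset x\sqsubset x''$ by \eqref{eq:cut}. So $c$, with sign $+1$, is dominant for $P'$. By uniqueness $c=\kappa$ on $P'$, and the two orbits have the same sign and the same interval. By \eqref{eq:cut}, $\kappa$ decides comparisons between $P$ and $P'$ whenever its values differ. This extends along a chain of interleaving orbits, by inserting elements with intermediate values of $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lex}]
Break the ties of $\preceq$ first by label and then lexicographically. This gives an invariant linear order $\sqsubset$. Apply Lemma~\ref{lm:key} to $X=V$, with $S$ the set of constants. Let $v$ lie in the $m$th block, so that $m\le n$.

If the block is a singleton, put $\rho(v)=(2m)$. Otherwise begin $\rho(v)$ with $i_0=2m$ if $\varepsilon=+1$, or $i_0=2m-1$ if $\varepsilon=-1$, followed by $z_1=\kappa(v)$. Continue in the same way, with $S\cup\{z_1\}$ in place of $S$ and the fibre $\kappa^{-1}(z_1)$ of the block in place of $X$. Each continuation adds a new value of $v$ to $S$, so there are at most $k$ of them.

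The construction is canonical, hence equivariant. If $u\sqsubset v$, the first block or fibre that separates them makes $\rho(u)<\rho(v)$.
\end{proof}

\section{Extending the Language}
\label{sec:ext}

\subsection{Numbers in binary}
\label{sec:binary}

Expanding binary numbers into unary preserves decidability, at the price of an exponential. This price can be avoided in the \emph{two-point fragment}, where every restriction $\langle R_1,\dots,R_k\rangle\psi$ has $k\le1$.

\begin{proposition}
\label{pr:binary}
For the two-point fragment, Theorems~\ref{th:main} and~\ref{th:q} remain true with numbers in binary.
\end{proposition}

\begin{proof}
Rewrite $\langle R\rangle\psi$ as $(\ge1\,R[\psi].\top)$. The bound $N$ is now exponential, so a tile has too many values. We assemble it one link at a time instead.

Let $\Sub$ contain $m$ number restrictions, and let $\mu(\ell)\in\{0,1\}^m$ record which of them $\ell$ matches. Given $|B|+|O|\le N$, whether $(s,B,O,p)$ is a tile depends only on $s$, $p$ and the sum $c$ of the vectors $\mu(\ell)$ over both lists. Add equations $q_{s,j,c}$ for all states $s$, $0\le j\le N$ and $c\in\{0,\dots,j\}^m$. Replace the variables $\mathsf{tile}(\tau,z)$ by the following, where $\ell$ is a link from $s$, and $j<N$ in the two middle lines.
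\[
\begin{array}{ll}
\mathsf{start}(s): & q_{s,0,0}\\[2pt]
\mathsf{addB}(s,j,c,\ell): & q_{s,j+1,c+\mu(\ell)}-q_{s,j,c}+b_\ell-b_{\bar\ell}\\[2pt]
\mathsf{addO}(s,j,c,\ell): & q_{s,j+1,c+\mu(\ell)}-q_{s,j,c}-d_\ell\\[2pt]
\mathsf{stop}(s,j,c,p,z): & e_{\bar p,z}-q_{s,j,c}
\end{array}
\]
A $\mathsf{stop}$ variable is present only if $s,c,p$ pass the test for being a tile. As before, $e_{\bar p,z}$ is omitted when $p=\bot$.

The new equations say that these variables form a finite flow in an acyclic network. Such a flow is a non-negative combination of paths from $\mathsf{start}$ to $\mathsf{stop}$. The columns along a path add up to the column of a $\mathsf{tile}$ variable with the same state, and every $\mathsf{tile}$ variable arises in this way. So the input is finitely satisfiable if and only if $\mathsf{start}(s)$ is live for some state $s$ containing $C_0$. The new system has exponentially many labels and polynomially many values per variable. Both algorithms apply to it.
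\end{proof}

\subsection{Nominals}

A \emph{nominal} $\{o\}$ is a concept that is always interpreted as a singleton. Our proof takes many copies of each tile, which a nominal forbids. The obstacle is a real one.

\begin{theorem}
\label{th:nom}
For every Ramsey domain $\D$, finite satisfiability for $\SHIQ(\D)$ with one nominal is undecidable.
\end{theorem}

\begin{proof}
It is undecidable whether a finite set of dominoes tiles some torus $(\Z/m\Z)^2$ \cite{GK72}. Use number restrictions to make three roles $n,h,v$ permutations of the domain. Use one concept name per domino to say that each element carries exactly one domino, compatible with those at its $h$- and $v$-successors. With features $f,f_h,f_v,g$, add
\begin{align*}
\top&\sqsubseteq\exists n.\{o\}\sqcup\langle n\rangle(f^{(0)}<f^{(1)}),\\
\top&\sqsubseteq\langle h\rangle(f_h^{(0)}=f^{(1)}\wedge g^{(0)}=f_v^{(1)})
\sqcap\langle v\rangle(f_v^{(0)}=f^{(1)}\wedge g^{(0)}=f_h^{(1)}).
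\end{align*}
In a finite model, the second inclusion makes all four features total. By the first, every $n$-cycle contains $o$. So there is just one cycle, $f$ increases strictly along it starting from $o$, and $f$ is injective. For every element $e$,
\[
f(v(h(e)))=f_v(h(e))=g(e)=f_h(v(e))=f(h(v(e))).
\]
Hence $h$ and $v$ commute. If $m$ is a common multiple of their orders, the dominoes at the elements $h^iv^j(o)$ tile $(\Z/m\Z)^2$.

Conversely, given a tiled torus, arrange its cells in one $n$-cycle starting at $o$, and give them increasing values of $f$. The second inclusion then determines the other features, and we obtain a finite model.
\end{proof}

\section{Applications}
\label{sec:app}

\subsection{Schemas with numerical attributes}

The logic $\Q$-$\SHIQ$ \cite{Lutz02a} extends $\SHIQ$ by comparisons of a feature with a rational constant, with another feature of the same element, or with a feature of a successor along a simple role. It lies in the two-point fragment of $\SHIQ(\Q,<)$. Moreover, $C\sqsubseteq C'$ holds in all finite models of a TBox exactly when $C\sqcap\neg C'$ is not finitely satisfiable. Proposition~\ref{pr:binary} therefore gives the following.

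\begin{corollary}
\label{cor:lutz}
Finite satisfiability and finite subsumption for $\Q$-$\SHIQ$ with general TBoxes are EXPTIME-complete, with numbers in unary or in binary.
\end{corollary}

For any schema expressed in this logic, one can thus decide whether a class is populated in some finite database, and which inclusions hold in all finite databases.

\subsection{Temporal attributes}

Suppose that features take rational intervals as values, compared by Allen's thirteen relations. Replace each feature by two rational features for its endpoints. Inclusions built from restrictions with $k=0$ can state that the two are defined together and that the first is smaller. Each Allen relation is a quantifier-free formula in the endpoints, so the translation is polynomial.

\begin{corollary}
Finite satisfiability for $\SHIQ$ over Allen's interval algebra is EXPTIME-complete.
\end{corollary}

\section{Related Work}
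\label{sec:related}

The reduction of finite model reasoning to linear constraints is due, in description logics, to Calvanese \cite{Cal96}. Lutz, Sattler and Tendera \cite{LST05} obtained the exact complexity for $\ALCQI$, and Pratt-Hartmann \cite{PH07} treated the guarded two-variable fragment with counting. Our tiles and their assembly follow this line of work. The systems used there are finite, because elements carry no data values.

Decidability with concrete domains and general TBoxes was put on a general footing by the $\omega$-admissible domains of Lutz and Mili\v ci\'c \cite{LM07}. Baader and Rydval \cite{BR22} related these to finitely bounded homogeneous structures. More recently, Baader, Borgwardt, De~Bortoli and Koopmann \cite{BBDK25} combined them with expressive counting, without inverse roles; the idea of counting successors that satisfy a constraint is taken from them. Demri and Gu \cite{DG26} handle inverse roles using constraint automata. These results, like that of \cite{Lutz02a}, concern models of arbitrary size.

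Infinite linear systems with symmetry have been studied in their own right. Hofman and Lasota \cite{HL18} treat ordered data when each equation is indexed by a single value. Ghosh, Hofman and Lasota \cite{GHL23} solve linear programs indexed by tuples from a set with equality only. Evans \cite{Evans} treats linear equations over Ramsey structures, without sign conditions. We need tuples, order and non-negativity together, and the preorder in a certificate is what accommodates them. The use of Theorem~\ref{th:kpt} to find invariant solutions of infinite constraint systems appears in the work of Klin, Kopczy\'nski, Ochremiak and Toru\'nczyk \cite{KKOT15}. The iteration in Section~\ref{sec:q} is modelled on Jurdzi\'nski's progress measures \cite{Jur00}.

\section{Summary and Further Work}
\label{sec:summary}

We have shown that finite model reasoning remains decidable when inverse roles and counting are combined with a Ramsey concrete domain. Over the rationals it has the same complexity as without data values. Table~\ref{tab} collects the results.

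\begin{table}[h]
\centering
\begin{tabular}{|l|l|}\hline
Language & Finite satisfiability\\ \hline
$\ALCQI$ & EXPTIME-complete \cite{LST05}\\
$\Q$-$\SHIQ$, unary or binary numbers & EXPTIME-complete\\
$\SHIQ$ over $(\Q,<)$ or Allen's algebra & EXPTIME-complete\\
$\SHIQ$ over a Ramsey domain & EXPTIME-hard, in coNEXPTIME\\
$\SHIQ$ over a Ramsey domain, with one nominal & Undecidable\\ \hline
\end{tabular}
\caption{Finite satisfiability with general TBoxes.}
\label{tab}
\end{table}

Two complexity gaps remain. For a general Ramsey domain we have no analogue of Proposition~\ref{pr:lex}, and so no deterministic exponential bound. Outside the two-point fragment, binary numbers cost us an extra exponential, and we do not know whether this is necessary. Finally, our proof needs a finitely bounded homogeneous Ramsey expansion of the concrete domain, and it makes no claim about other $\omega$-admissible domains.

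\end{document}
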